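\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rk}{Remark}
\DeclareMathOperator{\gon}{gon}
\newcommand{\cP}{\mathcal P}
\newcommand{\PP}{\mathbb P}

\title{The gonality of graph curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
A trivalent graph $G$ of genus $g$ determines a point of $\overline M_g$ and a maximal cone of $M_g^{\rm trop}$. We study the least $d$ such that the point is a limit of $d$-gonal curves, or equivalently such that the tropicalized $d$-gonal locus meets the interior of the cone. We prove that, for every $G$, the difference between $g/2$ and this number is proportional, up to absolute constants, to the genus of $G$ with its loops removed. In particular, for some $c>0$, the curves of gonality at most $(\frac12-c)g+2$ degenerate to every loopless trivalent graph. In odd genus $g\geq 11$, the trees of loops are the only trivalent graphs outside the Harris--Mumford divisor.
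\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A smooth complex curve of genus $g$ has gonality at most $\lceil g/2\rceil+1$, with equality for the general curve. One way to study the locus $M^1_{g,d}$ of curves of gonality at most $d$ is to ask where it meets the boundary of $\overline M_g$. Harris and Mumford \cite{HM82} described its closure by admissible covers. Eisenbud and Harris \cite{EH86} showed that, for $d\leq\lceil g/2\rceil$, the closure avoids the flag curves, which consist of a rational backbone with $g$ elliptic tails.

The deepest points of the boundary are the \emph{graph curves} $X_G$, one for each trivalent graph $G$ of genus $g$. They correspond to the maximal cones of the tropical moduli space. Bayer and Eisenbud \cite{BE} used edge cuts to construct pencils on them, but such pencils need not deform to smooth curves. By work of Caporaso \cite{LC} and of Cavalieri, Markwig and Ranganathan \cite{CMR}, the curve $X_G$ lies in $\overline{M^1_{g,d}}$ exactly when \emph{some} metric on $G$ has a realizable tropical admissible cover of a tree of degree at most $d$.

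In low degree, covers of trees are closely tied to divisors. Chan \cite{MC} treated $d=2$. Melo and Zheng \cite{MZa,MZb} treated $d=3$, with a view to the closure of the trigonal locus. At the other end of the range, Cools and Draisma \cite{CD} proved that a \emph{general} metric on any trivalent graph needs degree $\lceil g/2\rceil+1$. For the best metric on a given graph, the general upper bound we know of is still the Brill--Noether bound, see \cite{CKK}.

In this paper we show that this bound can be lowered by a constant factor, and that loops are the only obstruction. Write $\gon(X_G)$ for the least $d$ with $X_G\in\overline{M^1_{g,d}}$.

\begin{theo}\label{th:main}
There is an absolute constant $c>0$ with the following property. Let $G$ be a trivalent graph of genus $g\geq2$ with $g-m$ loops. Then
\[
\frac g2+1-\frac32\,m\ \leq\ \gon(X_G)\ \leq\ \frac g2+2-c\,m .
\]
One can take $c=10^{-12}$.
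\end{theo}

The main content is the upper bound, which assumes nothing on the edge connectivity or the girth. It says that a single gonality locus, of codimension linear in $g$, passes through the graph curves of all loopless graphs.

The graphs with $m=0$ are the \emph{trees of loops}, obtained by attaching a loop to each leaf of a trivalent tree. Their graph curves are the maximal degenerations of flag curves. For odd $g$, the closure of $M^1_{g,(g+1)/2}$ is the Harris--Mumford divisor, and here we get an exact converse to the result of Eisenbud and Harris.

\begin{theo}\label{th:divisor}
Let $G$ be a trivalent graph of odd genus $g\geq11$. The following are equivalent.
\begin{itemize}
\item[A.] $G$ is a tree of loops.
\item[B.] $X_G$ does not lie on the Harris--Mumford divisor.
\end{itemize}
\end{theo}

Harmonic morphisms are not required to satisfy the Riemann--Hurwitz condition, and for them loops are no obstruction. The \emph{stable gonality} of a graph \cite{CKK} is the least degree of a finite harmonic morphism to a tree from a graph obtained by subdividing edges and adding leaves.

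\begin{cor}\label{cor:stable}
Every trivalent graph of genus $g$ has stable gonality at most $(\frac12-\frac c3)g+3$. In particular, it carries a metric whose divisorial gonality satisfies the same bound.
\end{cor}

The results have two limits. We do not find the optimal constant $c$, and ours is surely far from it (see Remark \ref{rk:constant}). Also, the metric is ours to choose, so nothing follows about Baker's conjecture \cite{Bak} on the gonality of a given finite graph.

The proof of the upper bound never writes down edge lengths. We partition $G$ into connected subgraphs, smooth the corresponding subcurves of $X_G$, and construct an admissible cover from the general curve of the resulting boundary stratum. When the parts have enough genus, the degree depends only on the sum of their genera, so the cycles running between parts cost nothing. Gluing covers of components in order to bound the gonality of a stable curve goes back to \cite{HM82}, see also \cite{CS}. The work here is to do so without loss, and to find a good partition of every graph.

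In Section \ref{sc:gon} we fix the definitions and prove the lower bound. In Section \ref{sc:covers} we construct the covers and prove Theorem \ref{th:divisor}. In Section \ref{sc:partitions} we construct the partitions, first for bridgeless graphs and then, in Subsection \ref{ssc:general}, for all graphs.

\section{Gonality of stable curves and trivalent graphs}\label{sc:gon}

We work over $\mathbb C$. Graphs are finite and connected, and may have loops and multiple edges. The genus of a graph is its first Betti number. For a trivalent graph $G$, we denote by $X_G$ the unique stable curve with dual graph $G$ and all components rational.

\begin{defin}
The \textbf{gonality} $\gon(X)$ of a stable curve $X$ of genus $g$ is the least $d$ such that $X$ lies in the closure of $M^1_{g,d}$ in $\overline M_g$.
\end{defin}

Thus $\gon(X)\leq (g+3)/2$, and the gonality cannot increase under specialization.

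\begin{defin}
An \textbf{admissible cover} is a finite morphism $f:X'\to Y$ of connected nodal curves, with $Y$ of arithmetic genus $0$, satisfying two conditions.
\begin{enumerate}
\item The nodes of $X'$ are exactly the preimages of the nodes of $Y$.
\item At each node, the two branches map to the two branches below with the same ramification index, called the \textbf{index} of the node.
\end{enumerate}
We allow arbitrary ramification at smooth points.
\end{defin}

Admissible covers can be smoothed, and covers of $\PP^1$ by smooth curves degenerate to admissible covers \cite{HM82,ACV}. Hence $\gon(X)\leq d$ if and only if $X$ is the stable model of the source of an admissible cover of degree at most $d$.

Give length $1$ to the edges of the dual graph of $Y$, and length $1/\mu$ to the edges of the dual graph of $X'$ of index $\mu$. Then $f$ induces a tropical admissible cover of a metric tree in the sense of \cite{CMR}. The realizable tropical covers are those whose combinatorial type arises in this way. Since $X_G$ is determined by $G$, this gives the tropical meaning of $\gon(X_G)$ stated in the introduction.

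\begin{lem}\label{lm:degree}
Let $f:X'\to Y$ be an admissible cover of degree $d$. Let $X''\subset X'$ be a connected subcurve such that each connected component of $\overline{X'\setminus X''}$, called a tail, meets $X''$ in one point. Then
\[
d\ \geq\ \sum_{C}e_C-\sum_x\mu_x .
\]
Here $C$ runs over the components of $X''$ and $e_C=\deg(f|_C)$, while $x$ runs over the nodes of $X''$ and $\mu_x$ is the index.

Equality holds if each tail, attached with index $a$ over a node $y$, maps with degree $a$ onto one of the two sides of $y$.
\end{lem}

\begin{proof}
Fix a component $Y_0$ of $Y$. For a component $C$ of $X''$ not over $Y_0$, consider its points over the node of $f(C)$ which leads towards $Y_0$. Their indices add up to $e_C$. As $C$ varies, each node of $X''$ occurs exactly once among these points. The other points are attaching points of tails, which we call inward. So the right-hand side is the degree of $X''$ over $Y_0$ plus the sum of the attaching indices of the inward tails.

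Take an inward tail, attached at $x$ with index $a$, and let $Y'$ be the side of $f(x)$ containing $Y_0$. The connected component of $f^{-1}(Y')$ through $x$ lies in the tail, and has degree at least $a$ over $Y'$. This proves the inequality. Under the last hypothesis, an inward tail has degree exactly $a$ over $Y_0$, and the other tails have degree $0$ there.
\end{proof}

The next argument adapts the classical count of ramification on elliptic tails.

\begin{proof}[Proof of Theorem \ref{th:main}, lower bound]
Let $f:X'\to Y$ be an admissible cover of degree $d$ whose source has stable model $X_G$. Remove the rational tails. This leaves a subcurve $X''$ whose dual graph is a subdivision of $G$ and whose components are smooth and rational.

For a component $C$, let $s(C)$ be $2e_C$ minus the sum of the indices of the nodes of $X''$ on $C$. Lemma \ref{lm:degree} gives $2d\geq\sum s(C)$. We have $s(C)\geq0$ if $C$ is bivalent, and $s(C)\geq-1$ by Riemann--Hurwitz if $C$ is trivalent.

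We claim that $\sum s(C)\geq2$ on the cycle which subdivides a loop of $G$. Let $a_C,b_C$ be the indices of the two nodes of the cycle on $C$, and put
\[
s'(C)=2e_C-a_C-b_C\ \geq\ |a_C-b_C| .
\]
Let $C_0$ be the trivalent component of the cycle. Its third node has index at most $e_{C_0}$, so it suffices to show that $\sum s'(C)\geq e_{C_0}+2$.

Say that the cycle turns at $C$ if its two nodes on $C$ have the same image. In that case $s'(C)\geq e_C\geq a_C+b_C$. The image of the cycle is a tree with at least two leaves, so there are at least two turns. If $C_0$ is one of them, we are done. Otherwise, walk from $C_0$ in each direction up to the first turn. These two arcs are disjoint once $C_0$ is removed. By the triangle inequality, they contribute at least $a_{C_0}+1$ and $b_{C_0}+1$. Hence $\sum s'(C)\geq 2e_{C_0}+2$, and the claim follows.

There are $g-m$ loops and $g+m-2$ vertices of $G$ without a loop. Therefore
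\[
2d\geq 2(g-m)-(g+m-2)=g+2-3m.\qedhere
\]
\end{proof}

\section{Admissible covers from partitions}\label{sc:covers}

\subsection{Pencils with prescribed fibres}

We use the pointed Brill--Noether theorem of Eisenbud and Harris, see \cite[\S4]{EH86} and \cite[Chapter 5]{HMo}. Let $q_1,\dots,q_t$ be general points on a general curve of genus $h$, and let $1\leq m_j\leq e$. Consider the pencils of degree $e$ which have, for each $j$, a member containing $m_jq_j$. Such pencils exist if and only if
\[
\sigma_1^h\,\sigma_{m_1-1}\cdots\sigma_{m_t-1}\neq0\quad\text{in }H^*({\rm Gr}(2,e+1)),
\]
and then they form a variety of dimension
\[
\rho=2e-2-h-\sum_j(m_j-1).
\]
The product is nonzero whenever $\rho\geq0$: in Pieri's rule, fill the first row and then the second.

We need to spread each point $q_j$ into several points of one fibre. Enumerative versions of such statements appear in \cite{FL}.

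\begin{lem}\label{lm:local}
Let $(C,p_1,\dots,p_k)$ be a general pointed curve of genus $h$, with $k\geq1$ and $2h-2+k>0$. Fix positive integers $\mu_1,\dots,\mu_k$ and a partition of $\{1,\dots,k\}$ into nonempty sets $I_1,\dots,I_t$. Put $m_j=\sum_{i\in I_j}\mu_i$, and suppose that $e\geq\max_j m_j$ and $\rho\geq0$.

Then there is a map $f:C\to\PP^1$ of degree $e$ with index exactly $\mu_i$ at each $p_i$, such that $f(p_i)=f(p_{i'})$ if and only if $i$ and $i'$ lie in the same $I_j$.
\end{lem}

\begin{proof}
Let $Z\subset G^1_e(C)\times C^k$ be the locus where, for each $j$, the pencil has a member containing $E_j=\sum_{i\in I_j}\mu_ip_i$. The $j$-th condition says that a map from a bundle of rank $2$ to a bundle of rank $m_j$ is not injective. Hence every component of $Z$ has dimension at least $k+\rho$. Over the point of $C^k$ with $p_i=q_j$ for $i\in I_j$, the fibre is nonempty of dimension $\rho$. So some component of $Z$ surjects onto $C^k$, and the fibre $Z_p$ over our general point has dimension at least $\rho$.

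Next we bound the dimension of the degenerate pencils. Consider maps $f$ of degree $e'$ from $k$-pointed curves of genus $h$, with index $\nu_i$ at $p_i$ and with $t'$ distinct values $f(p_i)$. By Riemann--Hurwitz, the branch values and the $f(p_i)$ form a set of at most
\[
t'+2h+2e'-2-\sum_i(\nu_i-1)
\]
points. This set determines the pointed curve and the map up to finitely many choices. Subtract $\dim M_{h,k}+\dim {\rm PGL}_2=3h+k$. On a general pointed curve, the corresponding pencils then form a family of dimension at most
\begin{equation}\label{eq:count}
2e'-2-h-\Big(\sum_i\nu_i-t'\Big).
\end{equation}

Take a pencil in $Z_p$ with base divisor $B$ of degree $b$, of which a part of degree $b_0$ is supported on the $p_i$. Let $f$ be its moving part, of degree $e'=e-b$. The positive part of each $E_j-B$ lies in a fibre of $f$. Grouping the marked points by their images, we get
\[
\sum_i\nu_i-t'\ \geq\ \sum_j(m_j-1)-b_0 .
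\]
The other base points contribute $b-b_0$ parameters. By \eqref{eq:count}, such pencils form a family of dimension at most $\rho-b$.

If $b=0$, then $\nu_i\geq\mu_i$ and $t'\leq t$, and \eqref{eq:count} is less than $\rho$ unless all of these are equalities. Since $\dim Z_p\geq\rho$, some pencil is of the required kind.
\end{proof}

\subsection{Gluing}

Let $G$ be trivalent. For $U\subset V(G)$, let $k(U)$ be the number of edges with exactly one end in $U$. We call $U$ connected if it is nonempty and induces a connected subgraph, and then we write $h(U)$ for the genus of that subgraph. Counting half-edges gives
\begin{equation}\label{eq:volume}
|U|=2h(U)-2+k(U).
\end{equation}

By a \textbf{partition} $\cP$ of $G$ we always mean a partition of $V(G)$ into connected sets. Its \textbf{cut edges} are the edges joining different parts. They form a loopless \textbf{quotient graph} $Q$ with vertex set $\cP$. If there are $\kappa$ cut edges, then
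\begin{equation}\label{eq:genus}
g=\sum_{U\in\cP}h(U)+\kappa-|\cP|+1 .
\end{equation}

\begin{defin}
Let $T$ be a tree with vertex set $\cP$, not necessarily a subgraph of $Q$. A cut edge from $U$ to $U'$ \textbf{leaves $U$ along} the first edge of the path in $T$ from $U$ to $U'$. We say that $T$ is \textbf{adapted} if, for every $U$ and every edge $\tau$ of $T$ at $U$, some cut edge leaves $U$ along $\tau$.
\end{defin}

An adapted tree always exists. Indeed, each block of $Q$ has an $st$-numbering \cite{LEC}. This is an ordering of its vertices in which every vertex but the first has an earlier neighbour, and every vertex but the last has a later one. Replace each block by the path through its vertices in this order. The union of these paths is an adapted tree.

Fix an adapted tree and give each cut edge a positive integer \textbf{slope} $\mu$. For an edge $\tau$ of $T$ at $U$, put
\[
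j(U,\tau)=-1+\sum_{\substack{\text{cut edges leaving}\\ U\text{ along }\tau}}\mu\ \geq0,
\qquad J(U)=\sum_\tau j(U,\tau).
\]

\begin{prop}\label{prp:glue}
Suppose that $|\cP|\geq2$. For each $U\in\cP$, let $w(U)\geq h(U)$ be an integer such that $w(U)+J(U)$ is even and at least $2\max_\tau j(U,\tau)$. Then
\[
\gon(X_G)\leq 1+\frac12\sum_{U\in\cP}w(U).
\]
\end{prop}

\begin{proof}
Consider the stratum of stable curves with dual graph $Q$ whose component $C_U$ has genus $h(U)$. Its closure contains $X_G$, so it suffices to prove the bound for a general curve $X$ of this stratum.

Put $e_U=1+(w(U)+J(U))/2$. Mark the nodes on $C_U$, and group them according to the edge $\tau$ along which they leave $U$. The pointed curve is stable by \eqref{eq:volume}. We have $e_U\geq j(U,\tau)+1$ and $2e_U-2-h(U)\geq J(U)$. So Lemma \ref{lm:local} gives a map $C_U\to Y_U\cong\PP^1$ of degree $e_U$, with the slopes as indices, which sends the groups to distinct points $y_{U,\tau}$. Gluing the $Y_U$ at these points gives a curve $Y$ with dual graph $T$.

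Take a cut edge of slope $\mu$ from $U$ to $U'$. For each interior vertex $W$ of the path in $T$ from $U$ to $U'$, take a cover $\PP^1\to Y_W$ of degree $\mu$, totally ramified over the two nodes on the path. Insert this chain of rational curves at the corresponding node of $X$. Doing so for all cut edges gives a nodal curve $X''\to Y$, with matching indices at its nodes.

Some smooth points of $X''$ still lie over nodes of $Y$. At such a point, of index $a$, attach a copy of $\PP^1$ which covers the next component of $Y$ with degree $a$ and is totally ramified at the attaching point. Repeat this on the new components. The process moves away from its starting point in $T$, so it stops. The result is an admissible cover whose source has stable model $X$, and its tails satisfy the equality condition of Lemma \ref{lm:degree}.

Each inserted chain has one more node than components. Hence the degree is $\sum_Ue_U-\sum\mu$, where the second sum is over the cut edges. As $\sum_UJ(U)=2\sum\mu-2(|\cP|-1)$, this equals $1+\frac12\sum_Uw(U)$.
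\end{proof}

We will use three choices of slopes. Put
\[
\alpha(\cP)=\sum_{U\in\cP}\max\{h(U),2k(U)\},\qquad
\beta(\cP)=\sum_{U\in\cP}\big(\max\{h(U),k(U)\}+1\big).
\]

\begin{cor}\label{cor:three}
Let $\cP$ be a partition of $G$ with at least two parts.
\begin{enumerate}
\item We have $2\gon(X_G)\leq \alpha(\cP)+3$.
\item We have $2\gon(X_G)\leq \beta(\cP)+2$.
\item If $Q$ is a tree with every edge doubled, then $2\gon(X_G)\leq g+3-(|\cP|-1)$.
\end{enumerate}
\end{cor}

\begin{proof}
Start with all slopes equal to $1$. Then $J(U)\leq k(U)$, and one of $\max\{h,J\}$ and $\max\{h,J\}+1$ is a valid choice of $w$. This gives (2).

Now choose a rooted spanning tree of $Q$. Working from the leaves to the root, raise the slope of the parent edge of $U$ to $2$ whenever $h(U)+J(U)$ is odd. Afterwards $J(U)\leq2k(U)$, and $h(U)+J(U)$ is even except perhaps at the root. Take $w=\max\{h,J\}$, adding $1$ at the root if needed. This gives (1).

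For (3), let $T$ be the underlying tree of $Q$ and use the slopes of (1), so that every $j(U,\tau)$ is $1$ or $2$. Take $w=h$, adding $1$ at the root if needed. A leaf of $T$ has $h\geq1$ by \eqref{eq:volume}. So at every part, $w+J$ is even and greater than $\max_\tau j(U,\tau)$. It is therefore at least $2\max_\tau j(U,\tau)$. Finally, $\sum h(U)=g-(|\cP|-1)$ by \eqref{eq:genus}.
\end{proof}

\subsection{The Harris--Mumford divisor}

Delete all the bridges of $G$. Each remaining component is a single vertex, a loop, or a loopless graph without cut vertices. We call the components of the last kind the \textbf{proper blocks} of $G$. Their genera add up to $m$.

\begin{lem}\label{lm:blocks}
If $G$ has a bridge and has $s$ proper blocks, then $2\gon(X_G)\leq g+3-s$.
\end{lem}

\begin{proof}
We may assume $s\geq1$. Fix a bridge. In each proper block $H$, let $r_H$ be the vertex nearest to that bridge. It lies on two edges of $H$. These two edges disconnect $G$, and $H-r_H$ is connected. Cutting these pairs for all $H$ gives a partition with $s+1$ parts whose quotient is a doubled tree. Now apply Corollary \ref{cor:three}(3).
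\end{proof}

\begin{ex}
Let $G$ be a chain of $g$ cycles joined by bridges. It has two loops and $g-2$ proper blocks. Lemma \ref{lm:blocks} gives $\gon(X_G)=2$. The corresponding metrics are those in which the two edges of each proper block have the same length.
\end{ex}

\begin{proof}[Proof of Theorem \ref{th:divisor}]
If $G$ is a tree of loops, the lower bound in Theorem \ref{th:main} gives $\gon(X_G)>(g+1)/2$. So suppose that $m>0$. We must show that $\gon(X_G)\leq(g+1)/2$. If $G$ has a bridge, this follows from Lemma \ref{lm:blocks}, because $g$ is odd.

Let $G$ be bridgeless, of girth $\gamma$. We first check that $\gamma\leq(g+1)/2$. Otherwise $\gamma\geq7$, and $G$ has $2g-2\leq4\gamma-8$ vertices. This contradicts the Moore bound, which is $3\cdot2^{(\gamma-1)/2}-2$ for odd $\gamma$ and $2^{\gamma/2+1}-2$ for even $\gamma$.

Remove the vertices of a shortest cycle. In the remaining graph, the number of edges minus the number of vertices is $g-1-\gamma\geq0$, so some component $B$ contains a cycle. The complement $A$ of $B$ is connected. We obtain a partition with $h(A),h(B)\geq1$ and with $k$ cut edges, where $2\leq k\leq(g+1)/2$. If $k=2$, apply Corollary \ref{cor:three}(3).

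If $k\geq3$, take all slopes equal to $1$. Then $j=k-1\geq2$ on both parts, and $h(A)+h(B)=g-j$. On a part with $h\leq j$, take $w=j$. On a part with $h>j$, take $w\in\{h,h+1\}$ with the parity of $j$. According as two, one or none of the parts have $h\leq j$, the sum $w(A)+w(B)$ is at most
\[
2j,\qquad g+1-\min\{h(A),h(B)\},\qquad g-j+2 .
\]
In each case it is at most $g$. It is even, hence at most $g-1$, and Proposition \ref{prp:glue} concludes the proof.
\end{proof}

\section{Partitions of trivalent graphs}\label{sc:partitions}

Lemma \ref{lm:blocks} saves a fixed amount for each proper block. For a large block we need a saving proportional to its genus.

\begin{prop}\label{prp:partition}
Every bridgeless trivalent graph $H$ of genus $g_H\geq10^{11}$ has a partition $\cP$ with
\[
\min\{\alpha(\cP),\beta(\cP)\}\leq(1-10^{-10})\,g_H .
\]
\end{prop}

As in the usual expander decomposition, we first cut $H$ along sparse cuts for as long as possible. If this cuts many edges, then $\alpha$ is small. Otherwise the parts expand, and we make $\beta$ small by cutting out of them small subgraphs with many cycles.

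\begin{defin}
A set $U\subset V(H)$ is \textbf{heavy} if it is connected and $|U|\geq10\,k(U)$.
\end{defin}

The set $V(H)$ is heavy. We fix a partition $\cP_0$ of $H$ into heavy sets with as many parts as possible. Let $\kappa$ be its number of cut edges, let $n=2g_H-2$ be the number of vertices, and put $\delta=10^{-9}$. Since $H$ is bridgeless, every nonempty proper subset has $k\geq2$. By \eqref{eq:volume}, a connected set with $|U|\geq5k(U)$ has $h(U)\geq2k(U)$.

\subsection{Many cut edges}

\begin{lem}\label{lm:many}
There is a partition $\cP$ of $H$ with $\alpha(\cP)\leq g_H-\kappa/3$.
\end{lem}

\begin{proof}
We may assume $\kappa>0$. Let $p_2$ be the number of parts of $\cP_0$ with $k=2$. Each of them has at most two neighbours, so we can select at least $p_2/3$ of them which are pairwise non-adjacent.

In a selected part $U$, let $x$ be an end of a cut edge. The other cut edge does not end at $x$, since the third edge at $x$ would then be a bridge. Moreover $U\setminus\{x\}$ is connected, since otherwise one of its two components would be attached by a bridge. Move $x$ to the part at the other end of its cut edge. Let $\cP$ be the result of doing this for all selected parts.

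Each move adds one cut edge and keeps the number of parts. A selected part now has $k=3$ and at least $19$ vertices. Any other part has lost no vertices, and its $k$ has at most doubled. So every part of $\cP$ satisfies $|U|\geq5k(U)$, and $\alpha(\cP)=\sum_{U\in\cP} h(U)$. By \eqref{eq:genus},
\[
g_H-\alpha(\cP)\ \geq\ \frac{p_2}3+\sum_{U\in\cP_0}\frac{k(U)-2}2\ \geq\ \sum_{U\in\cP_0}\frac{k(U)}6\ =\ \frac\kappa3 .\qedhere
\]
\end{proof}

\subsection{Few cut edges}

Throughout this subsection, $k$ is computed in the whole graph $H$.

\begin{lem}\label{lm:giant}
Let $U\in\cP_0$ be divided into connected sets $W_i$ with $\sum_ik(W_i)\leq|U|/20$. Then $|W_i|>|U|/2$ for some $i$.
\end{lem}

\begin{proof}
Suppose not. Choose a spanning tree of the adjacency graph of the $W_i$. Let $W_0$ be a centroid of this tree for the weights $|W_i|$, so that each branch at $W_0$ contains at most $|U|/2$ vertices of $H$.

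Together the branches contain at least $|U|/2\geq10\sum_ik(W_i)$ vertices. Hence the union $W$ of some branch is heavy. The set $U\setminus W$ is connected and has at least $|U|/2$ vertices, while $k(U\setminus W)\leq|U|/20$. So it is heavy too. This contradicts the maximality of $\cP_0$.
\end{proof}

\begin{lem}\label{lm:few}
Let $U\in\cP_0$ satisfy $k(U)\leq\delta|U|$. Then there is a heavy set $B\subset U$ such that the components $Z$ of $U\setminus B$ satisfy
\[
\sum_Z\big(\min\{h(Z),k(Z)\}-2\big)\ \geq\ 3\cdot10^{-6}\,|U| .
\]
\end{lem}

\begin{proof}
Put $N=|U|$. Either $U=V(H)$ or $k(U)\geq2$, so $N\geq2\cdot10^9$.

We first find a small subset of $U$ with many cycles. Let $t=2\cdot10^4$, and root a spanning tree of $U$ at a leaf. Repeatedly cut off a minimal rooted subtree with at least $t$ vertices. Each has at most $2t-1$ vertices, because a vertex has at most two children. Add the remainder, which has fewer than $t$ vertices, to an adjacent piece. This divides $U$ into $p$ subtrees, each with between $t$ and $3t-2$ vertices. In particular $10^4\leq p\leq N/t$.

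At least $(N-k(U))/2\geq2N/5$ edges inside $U$ belong to none of these subtrees. Let $R$ be the union of $q=\lfloor p/130\rfloor$ of the pieces, chosen uniformly at random. Each such edge has both ends in $R$ with probability at least $((q-1)/p)^2\geq1/20000$. Fix a choice for which at least $N/50000$ of them do. Then the subgraph induced on $R$ has first Betti number at least
\begin{equation}\label{eq:betti}
\frac N{50000}-q .
\end{equation}

By \eqref{eq:volume}, each piece has $k\leq3t$. Divide $U$ into the components of $R$ and those of $U\setminus R$. The sum of their values of $k$ is at most
\[
6tq+k(U)\leq\Big(\frac6{130}+\delta\Big)N\leq\frac N{20}.
\]
By Lemma \ref{lm:giant}, one of these components, say $B$, has more than $N/2$ vertices. It is heavy. It is also disjoint from $R$, since $|R|\leq3tq<N/2$.

Let $Z$ be a component of $U\setminus B$. Then $U\setminus Z$ is connected and contains $B$. It is a union of the components above, so $k(U\setminus Z)\leq N/20$, and it is heavy. By the maximality of $\cP_0$, the set $Z$ is not heavy. Together with \eqref{eq:volume} and $k(Z)\geq2$, this gives $h(Z)\leq5k(Z)$. Hence $\min\{h(Z),k(Z)\}\geq h(Z)/5$.

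Each $Z$ is adjacent to $B$, so it contains one of the chosen pieces. There are therefore at most $q$ sets $Z$. Since they cover $R$, the sum of their genera is at least \eqref{eq:betti}. As $q\leq N/(130t)$, the sum in the statement is at least
\[
\frac15\Big(\frac N{50000}-q\Big)-2q\ \geq\ 3\cdot10^{-6}N .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:partition}]
If $\kappa\geq\delta n/4$, then Lemma \ref{lm:many} applies, because $\delta n/12\geq10^{-10}g_H$.

Suppose that $\kappa<\delta n/4$. The parts with $k(U)>\delta|U|$ contain at most $2\kappa/\delta<n/2$ vertices in all. Replace each of the other parts by the set $B$ and the sets $Z$ of Lemma \ref{lm:few}. Let $\cP$ be the resulting partition and $\kappa'$ its number of cut edges. Let $z$ be the total number of sets $Z$, so that $|\cP|\leq\kappa+1+z$.

Every part of $\cP$ other than the sets $Z$ is heavy, so it has $h\geq k$. Each new cut edge has exactly one end in a set $Z$, so $\sum_Zk(Z)\leq\kappa'+\kappa$. Using \eqref{eq:genus}, we obtain
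\begin{align*}
\beta(\cP)&=\sum_{U\in\cP}h(U)+|\cP|+\sum_Z\big(k(Z)-\min\{h(Z),k(Z)\}\big)\\
&\leq g_H+\kappa+2|\cP|-\sum_Z\min\{h(Z),k(Z)\}\\
&\leq g_H+3\kappa+2-\sum_Z\big(\min\{h(Z),k(Z)\}-2\big).
\end{align*}
By Lemma \ref{lm:few}, the last sum is at least $\frac32\cdot10^{-6}n$. Hence $\beta(\cP)\leq g_H-10^{-6}n$, which is more than we need.
\end{proof}

\subsection{The general case}\label{ssc:general}

\begin{proof}[Proof of Theorem \ref{th:main}, upper bound]
Put $K=10^{11}$. If $m<K$, the claim follows from $\gon(X_G)\leq(g+3)/2$. So assume $m\geq K$. Call a proper block large if its genus is at least $K$, and small otherwise. We show that
\begin{equation}\label{eq:goal}
2\gon(X_G)\leq g+3-\frac m{2K},
\end{equation}
which implies the theorem with $c=10^{-12}$.

Suppose first that the small blocks have total genus at least $m/2$. Then there are at least $m/(2K)$ of them. Moreover $G$ has a bridge, since it is not itself a small block. So \eqref{eq:goal} follows from Lemma \ref{lm:blocks}.

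Otherwise the large blocks have total genus at least $m/2$. Suppress their bivalent vertices and apply Proposition \ref{prp:partition} to each. For one of the two functions $\phi\in\{\alpha,\beta\}$, we find large blocks $H_1,\dots,H_s$ of genera $g_i$, with partitions $\cP_i$, such that
\[
\sum_ig_i\geq\frac m4,\qquad \phi(\cP_i)\leq(1-10^{-10})\,g_i .
\]

We extend these to a partition $\cP$ of $G$. Assign the suppressed vertices on an edge of $H_i$ to the part containing one of its ends. Next, choose $s-1$ bridges which separate the $H_i$ from one another. Once they are removed, each vertex outside the chosen blocks hangs from a unique vertex of a unique $H_i$, and we assign it to the part of that vertex.

This extension increases the numbers $h(U)$ by $g-\sum g_i$ in total, and the numbers $k(U)$ by $2(s-1)$ in total. Since $10^{-10}g_i\geq10$, we get
\[
\phi(\cP)\ \leq\ g-\sum_i\big(10^{-10}g_i-4\big)\ \leq\ g-\frac{10^{-10}}8\,m\ \leq\ g-\frac m{2K}.
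\]
Now \eqref{eq:goal} follows from Corollary \ref{cor:three}(1) or (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
An admissible cover induces a finite harmonic morphism of dual graphs, so the stable gonality of $G$ is at most $\gon(X_G)$. If $m\geq g/3$, the bound follows from Theorem \ref{th:main}.

If $m<g/3$, delete the loops of $G$. By \cite{CKK}, a refinement of the remaining graph has a finite harmonic morphism to a tree of degree at most $(m+3)/2$. Double all its indices, so that every local degree is at least $2$. For each deleted loop, attach a new leaf to the tree at the image of its vertex, and fold the loop over that leaf with index $1$ on both halves. Adding leaves to the source restores harmonicity. The degree is at most $m+3\leq g/3+3$.

In both cases the indices define a metric on $G$, and the pullback of a point of the tree gives a divisor of rank at least $1$ on it, see \cite{MZa}.
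\end{proof}

\begin{rk}\label{rk:constant}
Suppose that $G$ has a partition into two parts, joined by $k$ edges, each of genus at least $k$. Corollary \ref{cor:three}(2) then gives $\gon(X_G)\leq(g-k+5)/2$, which is about $g/3$ when $k$ is about $g/3$.

In the other direction, the treewidth of $G$ is a lower bound for the divisorial gonality of every metric on $G$ \cite{DG}. So $\gon(X_G)$ is linear in $g$ for trivalent expanders. The upper limit of $\gon(X_G)/g$ over loopless trivalent graphs therefore lies strictly between $0$ and $1/2$. We do not know its value.
\end{rk}

\begin{thebibliography}{CMR16}

\bibitem[ACV03]{ACV}
D.~Abramovich, A.~Corti, and A.~Vistoli.
\newblock Twisted bundles and admissible covers.
\newblock {\em Comm. Algebra}, 31(8):3547--3618, 2003.

\bibitem[Bak08]{Bak}
M.~Baker.
\newblock Specialization of linear systems from curves to graphs.
\newblock {\em Algebra Number Theory}, 2(6):613--653, 2008.

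\bibitem[BE91]{BE}
D.~Bayer and D.~Eisenbud.
\newblock Graph curves.
\newblock {\em Adv. Math.}, 86(1):1--40, 1991.

\bibitem[Cap14]{LC}
L.~Caporaso.
\newblock Gonality of algebraic curves and graphs.
\newblock In {\em Algebraic and complex geometry}, Springer Proc. Math. Stat.~71, pages 77--108, 2014.

\bibitem[CD18]{CD}
F.~Cools and J.~Draisma.
\newblock On metric graphs with prescribed gonality.
\newblock {\em J. Combin. Theory Ser. A}, 156:1--21, 2018.

\bibitem[Cha13]{MC}
M.~Chan.
\newblock Tropical hyperelliptic curves.
\newblock {\em J. Algebraic Combin.}, 37(2):331--359, 2013.

\bibitem[CKK15]{CKK}
G.~Cornelissen, F.~Kato, and J.~Kool.
\newblock A combinatorial Li--Yau inequality and rational points on curves.
\newblock {\em Math. Ann.}, 361:211--258, 2015.

\bibitem[CMR16]{CMR}
R.~Cavalieri, H.~Markwig, and D.~Ranganathan.
\newblock Tropicalizing the space of admissible covers.
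\newblock {\em Math. Ann.}, 364:1275--1313, 2016.

\bibitem[CS21]{CS}
J.~Coelho and F.~Sercio.
\newblock On the gonality of stable curves.
\newblock {\em Math. Nachr.}, 2021.

\bibitem[DG20]{DG}
J.~van Dobben de Bruyn and D.~Gijswijt.
\newblock Treewidth is a lower bound on graph gonality.
\newblock {\em Algebr. Comb.}, 3(4):941--953, 2020.

\bibitem[EH86]{EH86}
D.~Eisenbud and J.~Harris.
\newblock Limit linear series: basic theory.
\newblock {\em Invent. Math.}, 85(2):337--371, 1986.

\bibitem[FL23]{FL}
G.~Farkas and C.~Lian.
\newblock Linear series on general curves with prescribed incidence conditions.
\newblock {\em J. Inst. Math. Jussieu}, 22, 2023.

\bibitem[HM82]{HM82}
J.~Harris and D.~Mumford.
\newblock On the Kodaira dimension of the moduli space of curves.
\newblock {\em Invent. Math.}, 67(1):23--88, 1982.

\bibitem[HM98]{HMo}
J.~Harris and I.~Morrison.
\newblock {\em Moduli of curves}.
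\newblock Graduate Texts in Mathematics 187, Springer, 1998.

\bibitem[LEC67]{LEC}
A.~Lempel, S.~Even, and I.~Cederbaum.
\newblock An algorithm for planarity testing of graphs.
\newblock In {\em Theory of Graphs (Rome, 1966)}, pages 215--232. Gordon and Breach, 1967.

\bibitem[MZ25a]{MZa}
M.~Melo and A.~Zheng.
\newblock Tropical trigonal curves.
\newblock arXiv:2501.03903, 2025.

\bibitem[MZ25b]{MZb}
M.~Melo and A.~Zheng.
\newblock Tropical trigonal curves: the general case.
\newblock arXiv preprint, 2025.

\end{thebibliography}
\end{document}
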